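\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\FF{\mathbb F}
\def\cF{\mathcal F}
\def\cE{\mathcal E}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Signature Ranks of Circular Units for Almost All Conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r(m)$ be the signature rank of the circular units of $\QQ(\zeta_m)^+$. We prove that
$r(m)\ge m^{5/6-|\alpha-1/3|/2-\epsilon}$ for almost all $m$ and every divisor
$m^\alpha\le\sqrt m$ of $m$. This gives $r(m)\ge m^{3/4-\epsilon}$ for more than $81\%$ of all $m$.
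For a positive proportion of $m$ we obtain $r(m)\ge m^{0.863}$, and the generalized Riemann
hypothesis gives the optimal exponent, $r(m)=m^{1-o(1)}$, for almost all $m$. We also show
unconditionally that $r(m)\sim\phi(m)/2$ when $m=2^kn$ with $n$ odd, $2^k\ge m^{1/3+\epsilon}$
and the $2$-part of $\phi(n)$ at most $m^\epsilon$. Finally, for infinitely many $m$ the
signature rank of the full unit group falls short of $\phi(m)/2$ by at least $\phi(m)/(8\log_2m)$.
\end{abstract}

\subjclass[2020]{11R18 (primary), 11R27, 11N37 (secondary)}

\maketitle

\section{Introduction}

Let $\zeta_m=e^{2\pi i/m}$ and let $\QQ(\zeta_m)^+$ be the real subfield of $\QQ(\zeta_m)$. Its
{\it circular units} are those of its units that lie in the group generated by $\pm\zeta_m$ and
the nonzero numbers $1-\zeta_m^a$. The signs of these units at the real places form a vector
space over $\FF_2$. We write $r(m)$ for its dimension, the {\it circular unit signature rank}.
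For $m\ge3$ we have $1\le r(m)\le\phi(m)/2$, and any lower bound for $r(m)$ is also one for the
signature rank of the full unit group.

Dummit, Dummit and Kisilevsky \cite[Theorem 1]{DDK} proved that
$r(m)\ge\log_2m-4\omega(m)+1$ for $m$ odd or divisible by $4$, where $\omega(m)$ counts the
prime divisors of $m$. Their computations suggest that the unit signature rank is always close
to $\phi(m)/2$, and they confirmed this high up in towers built from a fixed finite set of odd
primes. The analogous problem at an odd prime is to count Dirichlet $L$-values of modulus $m$
that are nonzero modulo that prime. There Burungale and Sun \cite{BS} obtained a lower bound of
about $m^{1/2}$.

Our main result, Theorem \ref{thm:main}, bounds $r(m)$ from below in terms of a factorization
$m=dn$. It implies (Theorem \ref{thm:almostall}) that
\[
r(m)\ \ge\ m^{-\epsilon}\,d^{1/2}\min(m/d,\ m^{2/3})
\]
for almost all $m$ and every divisor $d\le\sqrt m$ of $m$. The exponent is $5/6$ when $d$ is near
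$m^{1/3}$, and on a set of positive lower density it can be raised to $0.863$. Under the
generalized Riemann hypothesis (GRH) we reach the best possible exponent, $1-\epsilon$, for almost
all $m$ (Theorem \ref{thm:grh}). Next we prove that $r(m)\sim\phi(m)/2$ once the power of $2$ in
$m$ exceeds $m^{1/3+\epsilon}$, under a mild condition on the odd part of $m$ (Theorem
\ref{thm:tower} and Corollary \ref{cor:tower}). Last, we show that no such formula can hold for all
$m$ with an error $o(\phi(m)/\log m)$ (Theorem \ref{thm:deficiency}). We do not prove the
asymptotic formula, or even $r(m)\ge m^{1-\epsilon}$, for every $m$.

The proof of Theorem \ref{thm:main} has two steps, and their gains multiply. As in \cite{DDK} we
look for a triangular system in the matrix of signs. Ours has size about $\min(n,m^{2/3})$, and all
of its columns lie in a single residue class modulo $d$. The Frobenius automorphism of
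$\overline\FF_2$, acting on characters modulo $d$, then supplies a further factor. The use of
Frobenius conjugates in such questions goes back to Davis \cite{Da} and Washington \cite{W}.

\section{Signatures and Characters}

Throughout, $\tau$ is the divisor function, $p$ and $q$ are primes, and implied constants may
depend on $\epsilon$. ``Almost all'' integers, or primes, means all outside a set of density
zero, or of relative density zero. Note that $r(m')\le r(m)$ if $m'$ divides $m$.

Let $\FF=\overline\FF_2$, and for $x\in\RR/\ZZ$ put
\[
s(x)=\lfloor 2x\rfloor \bmod 2 .
\]
When $\sin(2\pi x)\ne0$ this is the sign of $\sin(2\pi x)$, written additively.

Let $G_m=(\ZZ/m\ZZ)^*$ and let $H_m$ be its largest subgroup of odd order. The index of $H_m$
is $\phi_2(m)$, the largest power of $2$ dividing $\phi(m)$. For odd $e$ let $\ord_e(2)$ be the
order of $2$ modulo $e$, and define
\[
\ell(m)=\ord_{e(m)}(2),\qquad\text{where $e(m)$ is the exponent of $H_m$.}
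\]
Then $\ell(dn)=\lcm(\ell(d),\ell(n))$ for coprime $d$ and $n$. If $h$ divides $e$, the kernel of
$G_e\to G_{e/h}$ has at most $h$ elements, so
\begin{equation}\label{eq:order}
\ord_e(2)/\ord_{e/h}(2)\ \text{ is an integer not exceeding } h .
\end{equation}

Let $\cF_m$ be the space of functions $\ZZ/m\ZZ\to\FF$. An integer $a$ acts on it by
$([a]g)(b)=g(ab)$. Under $H_m$ the space $\cF_m$ is the direct sum of eigenspaces $\cF_m(\chi)$,
for $\chi\in\widehat H_m=\operatorname{Hom}(H_m,\FF^*)$, and the $\chi$-component of $g$ is
\[
g_\chi=\sum_{a\in H_m}\chi(a)^{-1}[a]g .
\]
Every $[a]$ preserves every eigenspace, whether or not $a$ is prime to $m$. The group $G_m$ has
$\tau(m)$ orbits on $\ZZ/m\ZZ$, so $H_m$ has at most $\tau(m)\phi_2(m)$. Hence
\begin{equation}\label{eq:eigen}
\dim\cF_m(\chi)\le\tau(m)\phi_2(m).
\end{equation}

Let $f\in\cF_m$ be the function $f(b)=s(b/m)$, and put
\[
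Z_m=\{\chi\in\widehat H_m: f_\chi\ne0\}.
\]

\begin{lemma}\label{lem:Z}
Suppose $m>1$ is odd. Then $Z_m$ is stable under $\chi\mapsto\chi^2$, and
$r(m)\ge|Z_m|/(\omega(m)+2)$.
\end{lemma}

\begin{proof}
Since $f$ takes values in $\FF_2$, we have $f_\chi(b)^2=f_{\chi^2}(b)$. This proves the first
statement.

Let $W$ be the $\FF$-span of the restrictions to $G_m$ of the functions $[a]f$, $a\in\ZZ$. If
$f_\chi(c)\ne0$, then $[c]f_\chi$ restricts to a $\chi$-eigenvector in $W$ that is nonzero at $1$.
So $\dim W\ge|Z_m|$.

For $a\not\equiv0\pmod m$ the real number $(\zeta_m^a-\zeta_m^{-a})/(\zeta_m-\zeta_m^{-1})$ has
sign $f(ab)+f(b)$ under $\zeta_m\mapsto\zeta_m^b$. As $[0]f=0$, the group $D$ generated by these
numbers has signature rank at least $\dim W-1$. An element of $D$ generates a Galois-invariant
ideal supported above $m$. The quotient of $D$ by its subgroup of units therefore embeds in
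$\ZZ^{\omega(m)}$. These units are circular, so
\begin{equation}\label{eq:W}
r(m)\ge\dim W-1-\omega(m).
\end{equation}
Together with $r(m)\ge1$ this gives the lemma.
\end{proof}

\section{A Triangular System of Signatures}

In this section and the next, $m=dn$ is odd, $(d,n)=1$ and $d\le n$. For integers $a$ and $j$
define $F_{a,j}\in\cF_n$ by
\[
F_{a,j}(b)=s\Big(\frac{ab}{n}+\frac jd\Big).
\]
We need these functions to span a large space, using not many more of them than the dimension
of that space. The idea is that when $a\equiv u/v\pmod n$ with $u$ and $v$ small, $F_{a,j}$ begins
like a function of period $v$. The point where it first departs from that function almost
determines $u$, $v$ and $j$.

\begin{proposition}\label{prop:triangular}
Suppose $0<\epsilon<1/3$ and $m$ is sufficiently large in terms of $\epsilon$. Then there is a
finite set $A$ of integers such that the dimension $\rho$ of the span of the $F_{a,j}$, for
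$a\in A$ and $j\in\ZZ/d\ZZ$, satisfies
\[
\rho\ge m^{-\epsilon}\min(n,m^{2/3})\qquad\text{and}\qquad\rho\ge m^{-\epsilon}d\,|A| .
\]
\end{proposition}

\begin{proof}
Put $U=\max(1,m^{1/3}/d)$ and $V_0=n/(dU^2)$. Taking the cases $d\le m^{1/3}$ and $d>m^{1/3}$
separately, we find
\[
1\le V_0\le dU,\qquad dU\ge m^{1/3},\qquad dUV_0=\min(n,m^{2/3}).
\]
Let $V=\max(1,m^{-\epsilon/2}V_0)$. Then $V\le V_0$ and $V\le m^{-\epsilon/2}dU$. Also $2UV\le n$
for large $m$, because $U\le n^{2/3}$ and $UV_0\le n$.

Consider the triples $(u,v,t)$ of positive integers with
\[
u\le U,\qquad v\le V,\qquad t\le d,\qquad (t,u)=1,\qquad (v,2um)=1 .
\]
For $X\ge1$, the number of positive integers up to $X$ that are prime to $M$ is at least
$\max(1,X\phi(M)/M-2^{\omega(M)})$. This is $\gg_\eta XM^{-\eta}$ for every $\eta>0$. So there are
at least $m^{-o(1)}dUV$ triples.

For each $v$ fix an integer $c$ with $cn\equiv-1\pmod v$. To a triple attach $a=u(1+cn)/v$, and
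integers $j$ and $w$ with $2vj+t=dw$. Let $A$ be the set of all these $a$, so that $|A|\le UV$. Then
\[
2\Big(\frac{ab}n+\frac jd\Big)=\frac1v\Big(2ucb+w+\frac{2ub}n-\frac td\Big),
\]
and therefore
\[
F_{a,j}(b)=\Big\lfloor\frac{2ucb+w+\kappa(b)}v\Big\rfloor\bmod2,
\qquad\text{where }\ \kappa(b)=\Big\lfloor\frac{2ub}n-\frac td\Big\rfloor .
\]
On the integers $b\ge0$ we compare this with the function
\[
\Pi(b)=\Big\lfloor\frac{2ucb+w-1}v\Big\rfloor\bmod2,
\]
which has period $v$.

For $0\le b<tn/(2ud)$ we have $\kappa(b)=-1$, so $F_{a,j}(b)=\Pi(b)$. On the following half-open
interval, of length $n/(2u)\ge v$, we have $\kappa(b)=0$. There $F_{a,j}(b)\ne\Pi(b)$ exactly when
$v$ divides $2ucb+w$. Multiplying by $dn$ shows that this happens exactly when $v$ divides
$2udb-tn$. Since $(v,2ud)=1$, the least $b\ge0$ at which $F_{a,j}-\Pi$ is nonzero is the unique
integer $\beta=\beta(u,v,t)$ with
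\begin{equation}\label{eq:beta}
0\le 2ud\beta-tn<2udv,\qquad v\mid 2ud\beta-tn .
\end{equation}

We count the triples with a given $\beta$. By \eqref{eq:beta},
\[
0\le\frac{2d\beta}n-\frac tu<\frac{2dV_0}n=\frac2{U^2}.
\]
Distinct fractions with denominators at most $U$ differ by at least $1/U^2$, so there are at
most three possible pairs $(t,u)$. The integer $2ud\beta-tn$ is less than $2n$. It is not zero,
for otherwise $d\mid t$, so $t=d$ and $n=2u\beta$, whereas $n$ is odd. Since $v$ divides this
integer, there are at most $m^{o(1)}$ possible $v$ for each pair.

For large $m$ it follows that $\beta$ takes at least $2m^{-\epsilon/2}dUV$ values. Functions whose
first nonzero values occur at different places are linearly independent. So the differences
$F_{a,j}-\Pi$ span a space of at least that dimension. The functions $\Pi$ span a space of
dimension at most
\[
\sum_{v\le V}v\le V^2\le m^{-\epsilon/2}dUV .
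\]
Hence $\rho\ge m^{-\epsilon/2}dUV$, which gives both inequalities.
\end{proof}

\begin{remark}\label{rem:baseline}
The span of the $[a]f$ in $\cF_m$ has dimension at most $\tau(m)\dim W$, as one sees by restricting
to each orbit of $G_m$. So the case $d=1$ and \eqref{eq:W} give $r(m)\gg m^{2/3-\epsilon}$ for odd
$m$. No choice of $d$ makes the triangular system larger. The benefit of $d>1$ is that the same
rank is found among functions of the residue modulo $n$ alone.
\end{remark}

\section{Signatures in Composites of Cyclotomic Fields}

We now combine Proposition \ref{prop:triangular} with the stability of $Z_m$ under squaring.

\begin{theorem}\label{thm:main}
Suppose $m=dn>1$ is odd, with $(d,n)=1$ and $d\le n$. Then for every $\epsilon>0$ the signature
rank of the circular units of $\QQ(\zeta_m)^+$ satisfies
\[
r(m)\ \gg_\epsilon\ m^{-\epsilon}\cdot\frac{\min(n,m^{2/3})}{\phi_2(n)}\cdot\frac{\ell(m)}{\ell(n)} .
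\]
\end{theorem}

\begin{proof}
We may assume that $\epsilon<1/3$ and that $m$ is large. Take $A$ and $\rho$ from Proposition
\ref{prop:triangular}. Identify $\ZZ/m\ZZ$ with $\ZZ/d\ZZ\times\ZZ/n\ZZ$ by $b/m=x/d+y/n$. Then
$H_m=H_d\times H_n$ acts coordinatewise, its characters are pairs $(\psi,\chi)$, and
$F_{a,j}(y)=f(j,ay)$.

The first step is to discard the characters $\psi$ of small order. Let $e=e(d)$ and
$Y=m^{3\epsilon}$, and let $B$ be the set of $\psi\in\widehat H_d$ of order less than $e/Y$. For
$h\mid e$ the characters killed by $e/h$ form a subgroup of index at least $h$. Therefore
$|B|\le\tau(e)|H_d|/Y$.

Write $f=f'+f''$, where $f'$ is the sum of the components $f_{(\psi,\chi)}$ with $\psi\in B$. Each
function $x\mapsto f'(x,y)$ lies in $\bigoplus_{\psi\in B}\cF_d(\psi)$. By \eqref{eq:eigen} the
matrix $(f'(x,y))$ has rank at most
\[
|B|\,\tau(d)\phi_2(d)\le\tau(e)\tau(d)\,d/Y\le m^{-2\epsilon}d .
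\]
So the functions $y\mapsto f'(j,ay)$, for $a\in A$ and $j\in\ZZ/d\ZZ$, span a space of dimension at
most $m^{-2\epsilon}d|A|$. This is at most $\rho/2$ by the second inequality of the proposition.
The functions $y\mapsto f''(j,ay)$ must then span a space of dimension at least $\rho/2$.

Let $X$ be the set of $\chi\in\widehat H_n$ such that $(\psi,\chi)\in Z_m$ for some $\psi\notin B$.
The functions $y\mapsto f''(j,ay)$ lie in $\bigoplus_{\chi\in X}\cF_n(\chi)$, so \eqref{eq:eigen} gives
\[
|X|\ge\frac{\rho}{2\tau(n)\phi_2(n)} .
\]

Now fix $\chi\in X$ and a corresponding $\psi$, of order $e/h$ with $h\le Y$. Raising to the power
$2^{\ell(n)}$ preserves $Z_m$, by Lemma \ref{lem:Z}, and fixes $\chi$. By \eqref{eq:order} the orbit
of $(\psi,\chi)$ under this map has length
\[
\frac{\lcm(\ord_{e/h}(2),\ell(n))}{\ell(n)}\ \ge\ \frac{\lcm(\ell(d),\ell(n))}{h\,\ell(n)}
\ \ge\ \frac{\ell(m)}{Y\ell(n)} .
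\]
Orbits belonging to different $\chi$ are disjoint. Hence
\[
|Z_m|\ \ge\ m^{-4\epsilon}\cdot\frac{\min(n,m^{2/3})}{2\tau(n)\phi_2(n)}\cdot\frac{\ell(m)}{\ell(n)} .
\]
Since $\epsilon$ is arbitrary, Lemma \ref{lem:Z} completes the proof.
\end{proof}

\section{The Signature Rank for Almost All $m$}

To apply Theorem \ref{thm:main} we need the usual size of $\ell$. For an odd prime $p$, the number
$\ell(p)$ is the order of $2$ modulo the odd part of $p-1$. Kurlberg and Pomerance
\cite[Theorem 2 and \S4]{KP} proved the following.
\begin{enumerate}
\item[(K1)] $\ell(p)\ge p^{1/2}$ for almost all primes $p$.
\item[(K2)] $\ell(p)\ge p^{0.592}$ for a positive proportion of the primes $p$.
\item[(K3)] Under GRH, for each $\epsilon>0$, $\ell(p)\ge p^{1-\epsilon}$ for almost all primes $p$.
\end{enumerate}
Here GRH means the Riemann hypothesis for the Dedekind zeta functions of the Kummer fields
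$\QQ(\zeta_k,2^{1/k})$. We also use the theorem of Martin and Pomerance \cite[Theorem 1]{MP} that
$\lambda(\lambda(m))=m^{1-o(1)}$ on a set of density $1$, where $\lambda$ is Carmichael's function.

For any $m$, let $m_0$ be the product of the odd primes dividing $m$.

\begin{lemma}\label{lem:typical}
Suppose $\mathcal P$ is a set of primes of relative density zero. As $m\to\infty$ through a suitable
set of density $1$, each of
\[
\frac m{m_0},\qquad \phi_2(m_0),\qquad \prod_{p\mid m,\ p\in\mathcal P}p,\qquad
\frac1{\ell(m_0)}\prod_{p\mid m_0}\ell(p)
\]
is $m^{o(1)}$.
\end{lemma}

\begin{proof}
For the first three it suffices that the mean of the logarithm over $m\le x$ be $o(\log x)$. For the
first this mean is bounded. For the third it is at most
$\sum_{p\le x,\,p\in\mathcal P}(\log p)/p=o(\log x)$. The Brun--Titchmarsh inequality gives
\begin{equation}\label{eq:BT}
\sum_{p\le x,\ p\equiv1\ (k)}\frac1p\ll\frac{\log\log x}{\phi(k)} .
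\end{equation}
Summing this over $k=2,4,8,\dots$ shows that the second mean is $O(\log\log x)$.

The ratio of the product of a list of positive integers to its least common multiple does not
increase when the entries are replaced by divisors. The numbers $\lambda(\lambda(p^a))$, for
$p^a\,\|\,m$, have product at most $m$ and least common multiple $\lambda(\lambda(m))$. For odd $p$,
$\ell(p)$ divides $\lambda(\lambda(p^a))$. So the fourth quantity is at most
$m/\lambda(\lambda(m))$, and \cite{MP} applies.
\end{proof}

\subsection*{Unconditional bounds}

\begin{theorem}\label{thm:almostall}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose $\epsilon>0$. For almost all $m$, and every divisor $d=m^\alpha$ of $m$ with
$\alpha\le1/2$,
\[
r(m)\ \ge\ m^{-\epsilon}d^{1/2}\min(m/d,\ m^{2/3})\ =\ m^{\frac56-\frac12|\alpha-\frac13|-\epsilon}.
\]
\item[(b)] The integers $m$ with $r(m)\ge m^{0.863}$ have positive lower density.
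\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal P$ be the set of exceptions to (K1), and let $m$ run through the set given by Lemma
\ref{lem:typical}. Suppose $m_0=d_0n_0$ with $d_0\le n_0$. Since
$\ell(n_0)\le\prod_{p\mid n_0}\ell(p)$, Theorem \ref{thm:main} and the lemma give
\begin{equation}\label{eq:typical}
r(m)\ \ge\ r(m_0)\ \ge\ m^{-o(1)}\min(n_0,m^{2/3})\prod_{p\mid d_0}\ell(p),
\end{equation}
uniformly in $d_0$. By the lemma again, the product is at least $m^{-o(1)}d_0^{1/2}$.

For (a), take $d_0=(d,m_0)$. Since $d/d_0$ divides $m/m_0$, we have $d_0=m^{\alpha+o(1)}$ and
$n_0=m^{1-\alpha+o(1)}$. If $d_0>n_0$, then both are $m^{1/2+o(1)}$ and we interchange them. In
either case \eqref{eq:typical} gives (a).

For (b), consider the primes $p$ with $x^{0.333}<p\le x^{1/3}$ and $\ell(p)\ge p^{0.592}$. By (K2)
and partial summation, the sum of their reciprocals is $\gg1$. An integer $m\le x$ is divisible by
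at most three of them, so $\gg x$ integers $m\le x$ are divisible by at least one. All but $o(x)$ of
these exceed $x/\log x$ and lie in our set of density $1$. For such an $m$, \eqref{eq:typical} with
$d_0=p$ gives the exponent $\frac23+0.333\cdot0.592-o(1)$, which exceeds $0.863$ for large $x$.
\end{proof}

\begin{corollary}\label{cor:density}
Suppose $0<\eta\le1/6$ and $\epsilon>0$. Then $r(m)\ge m^{2/3+\eta/2-\epsilon}$ on a set of density
$1+\log(1-\eta)$. In particular, $r(m)\ge m^{3/4-\epsilon}$ on a set of density
$1-\log(6/5)=0.817\ldots$.
\end{corollary}

\begin{proof}
Let $p$ be the largest prime factor of $m$. By Mertens' theorem, $p\le m^{1-\eta}$ on a set of
density $1+\log(1-\eta)$. Each such $m$ has a divisor in $[m^\eta,m^{1/2}]$. Indeed, if
$p\ge m^\eta$ then one of $p$ and $m/p$ will do. Otherwise multiply prime factors of $m$ until the
product first reaches $m^\eta$. Now apply Theorem \ref{thm:almostall}(a).
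\end{proof}

\subsection*{The optimal exponent}

Theorem \ref{thm:main} and (K3) give the exponent $1-\epsilon$ for almost all $m$ that have a divisor
between $m^{1/3}$ and $m^{1/2}$. To remove this restriction we find a single character in $Z_m$ of
nearly maximal order.

\begin{lemma}\label{lem:short}
For each $K\ge2$ there is a constant $C$ with the following property. Suppose
$a_1,\dots,a_K\in G_m$ and $\sum_is(a_ib/m)=0$ for all integers $b$. Then $ca_i\equiv c'a_j\pmod m$
for some $i\ne j$ and some integers $c,c'$, not both zero, with $|c|,|c'|\le C$.
\end{lemma}

\begin{proof}
Suppose not, and take a sequence of counterexamples with $C\to\infty$. After passing to a
subsequence, each $(c_i)\in\ZZ^K$ either eventually satisfies $\sum c_ia_i\equiv0\pmod m$ or
eventually does not. Those that do form a subgroup $\Lambda$. Every nonzero vector of $\Lambda$ has
at least three nonzero coordinates.

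Let $T\subset(\RR/\ZZ)^K$ be the annihilator of $\Lambda$. Comparing Fourier coefficients shows that
the uniform measures on the sets $\{(a_1b/m,\dots,a_Kb/m):b\in\ZZ\}$ converge weakly to Haar measure
on $T$. So every neighborhood of a point of $T$ eventually meets these sets. Consequently
$S(x)=\sum s(x_i)$ vanishes at every $x\in T$ that has no coordinate equal to $0$ or $1/2$.

The real subspace $E=\Lambda^\perp\subset\RR^K$ maps into $T$. Any two coordinate functions are
linearly independent on $E$. For a dependence could be taken rational, and would give a nonzero
vector of $\Lambda$ with at most two nonzero coordinates. We can therefore choose $x,y\in E$ with
$x_1=0$, $y_1\ne0$, and $0<|x_i|<1/4$ for $i>1$. For small $t>0$ the function $S$ must vanish at both
points $x\pm ty$. But its two values differ in exactly the first term, a contradiction.
\end{proof}

\begin{proposition}\label{prop:largeorder}
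Suppose $\eta>0$ and the odd integer $m$ is sufficiently large in terms of $\eta$. If
$q_1,\dots,q_k$ are distinct prime divisors of $\phi(m)$, each greater than $m^\eta$, then $Z_m$
contains a character whose order is divisible by $q_1\cdots q_k$.
\end{proposition}

\begin{proof}
Since $Z_m$ is not empty we may assume $k\ge1$, and clearly $k\le1/\eta$. Take $C$ from Lemma
\ref{lem:short} with $K=2^k$, and suppose $m>C$. Choose $\sigma_i$ independently and uniformly from a
subgroup of $H_m$ of order $q_i$. For $I\subset\{1,\dots,k\}$ put $\sigma_I=\prod_{i\in I}\sigma_i$.

Consider a congruence $c\sigma_I\equiv c'\sigma_J\pmod m$ with $I\ne J$ and $c,c'$ as in the lemma.
It cannot hold if $cc'=0$. Otherwise take $i$ in exactly one of $I$ and $J$. Once the other
$\sigma_j$ are fixed, the congruence has at most $C$ solutions $\sigma_i$. So it holds with
probability at most $Cm^{-\eta}$. The number of these congruences is bounded in terms of $\eta$, so
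for large $m$ some choice of the $\sigma_i$ satisfies none of them. By the lemma,
\[
0\ \ne\ \sum_I[\sigma_I]f\ =\ \sum_{\chi\in Z_m}\ \prod_{i=1}^k(1+\chi(\sigma_i))\,f_\chi .
\]
Hence some $\chi\in Z_m$ has $\chi(\sigma_i)\ne1$ for every $i$.
\end{proof}

\begin{theorem}\label{thm:grh}
Suppose $\ell(p)\ge p^\theta$ for almost all primes $p$, and let $\epsilon>0$. Then
$r(m)\ge m^{\theta-\epsilon}$ for almost all integers $m$, and also for almost all primes $m$.
In particular, under GRH, $r(m)\ge m^{1-\epsilon}$ for almost all integers and almost all primes $m$.
\end{theorem}

\begin{proof}
Fix $0<\eta<1/4$ and let $x$ be large. For a prime $p$, let $h(p)$ be $p-1$ divided by the product of
its distinct prime factors greater than $x^\eta$. Suppose $m\le x$ and $m_0$ is large. Apply
Proposition \ref{prop:largeorder} to $m_0$ and all the primes $q_i>x^\eta$ dividing $\phi(m_0)$. The
quotient $e(m_0)/(q_1\cdots q_k)$ divides $\prod_{p\mid m_0}h(p)$. Taking the orbit of the resulting
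character under squaring, and using \eqref{eq:order}, we get
\begin{equation}\label{eq:orbit}
|Z_{m_0}|\ \ge\ \ell(m_0)\Big/\prod_{p\mid m_0}h(p).
\end{equation}

Now $\log h(p)$ is the sum of $\log q$ over the prime powers $q^a$ dividing $p-1$ with $q\le x^\eta$
or $a\ge2$. We claim that
\[
\sum_{p\le x}\frac{\log h(p)}p\ll\eta\log(1/\eta)\log x+\log\log x .
\]
The primes $p\le x^{2\eta}$ contribute $O(\eta\log x)$, since $h(p)<p$. The terms with $a\ge2$
contribute $O(\log\log x)$ by \eqref{eq:BT}. For $q\le x^\eta$, the Brun--Titchmarsh inequality
bounds the sum of $1/p$ over $x^{2\eta}<p\le x$, $p\equiv1\pmod q$, by $O(\log(1/\eta)/q)$.
Multiplying by $\log q$ and summing over $q$ proves the claim.

Thus the product in \eqref{eq:orbit} exceeds $x^{\epsilon/2}$ for at most a proportion
$O(\eta\log(1/\eta)/\epsilon)$ of the $m\le x$. By Lemma \ref{lem:typical} and the hypothesis,
$\ell(m_0)\ge m^{\theta-o(1)}$ on a set of density $1$. Lemma \ref{lem:Z} now shows that the integers
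with $r(m)<m^{\theta-\epsilon}$ have upper density $O(\eta\log(1/\eta)/\epsilon)$. Let $\eta\to0$.

For prime $m$ the argument is the same, using $\sum_{p\le x}\log h(p)\ll\eta x+x/\log x$. This
follows by counting the primes $p\equiv1\pmod{q^a}$ with the Brun--Titchmarsh inequality when
$q^a\le\sqrt x$, and with the trivial bound $x/q^a$ otherwise. The last statement follows from (K3).
\end{proof}

\begin{remark}
Two recent announcements bear on these results. We have not checked them and do not use them. The
preprint \cite{FB} reports that the Riemann hypothesis has been proved for all Dedekind zeta
functions. That would make the last statement of Theorem \ref{thm:grh} unconditional. The preprint
\cite{O} claims the Poisson--Dirichlet law for the prime factors of $p-1$, which is relevant to the
exponent in (K2). Any exponent $\theta$ in (K2) gives $(2+\theta)/3-\epsilon$ in Theorem
\ref{thm:almostall}(b).
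\end{remark}

\section{Signatures in $2$-Power Cyclotomic Towers}

Theorem 2 of \cite{DDK} bounds the corank of the unit signatures in towers built from odd primes,
with no estimate in terms of the base field. For the prime $2$ we prove a bound that is polynomial in
the conductor of the base, and that holds for the circular units. The group algebra of a cyclic
$2$-group now does the work that Frobenius did above. The reduction to sums over intervals is in the
spirit of Ferrero and Washington \cite{FW}.

Let $n>1$ be odd. Regard each $\chi\in\widehat H_n$ as a character of $G_n$, trivial on the Sylow
$2$-subgroup, and extend it by zero to an $n$-periodic function on $\ZZ$. Given a power $Q$ of $2$,
partition $\ZZ$ into the sets
\[
I_x=\ZZ\cap\Big(\frac{xn}{4Q},\ \frac{(x+4)n}{4Q}\Big],\qquad x\equiv1\pmod4 .
\]
Let $\cE_Q$ be the set of $\chi$ with $\sum_{w\in I_x}\chi(w)=0$ for every $x$.

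We use the estimate of Cochrane and Shi \cite{CS}: for any modulus $n$ and any interval $J$ of integers,
\begin{equation}\label{eq:CS}
\frac1{\phi(n)}\sum_{\xi}\Big|\sum_{z\in J}\xi(z)\Big|^4\ll n^\epsilon|J|^2,
\end{equation}
where $\xi$ runs over the nonprincipal complex characters modulo $n$. It enters through a standard
second moment count of products of two intervals (compare \cite{GK}).

\begin{lemma}\label{lem:intervals}
The set $\cE_Q$ is empty if $Q>n$, and in general $|\cE_Q|\ll n^{3/2+\epsilon}/Q$.
\end{lemma}

\begin{proof}
If $Q>n$ then one of the $I_x$ is $\{1\}$, so $\cE_Q$ is empty. If $Q\le\sqrt n$ the bound is
trivial. So assume that $\sqrt n<Q<n$ and that $n$ is large. Put $V=\lfloor\sqrt n\rfloor$.

An integer $w$ is the largest element of some $I_x$ exactly when $w\le(1+4i)n/(4Q)<w+1$ for some
integer $i$. This says that $Qw$ is congruent modulo $n$ to an element of
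$J=\ZZ\cap(n/4-Q,n/4]$. Call $y\in G_n$ {\it covered} if $Qy\equiv vz\pmod n$ for some $1\le v\le V$
and $z\in J$. Let $M$ be the number of elements of $G_n$ that are not covered.

If $y$ is covered, then $y\equiv vw\pmod n$, where some $I_x$ equals $\{w-l,\dots,w\}$ and $l<n/Q$. By
multiplicativity, every function $g$ in the span of $\cE_Q$ then satisfies
\[
g(y)+g(y-v)+\dots+g(y-lv)=0 .
\]
For $y>Vn/Q$ this expresses $g(y)$ through values at smaller positive integers. Also $g(y)=0$ when
$(y,n)>1$. So $g$ is determined by its values at $1\le y\le Vn/Q$ and at the uncovered classes.
Distinct characters are linearly independent, and therefore
\[
|\cE_Q|\le Vn/Q+M .
\]

For $y\in G_n$ let $\nu(y)$ be the number of pairs $(v,z)$ as above, and let $\mu$ be the mean of
$\nu$. Both intervals have length at least $V$, so counting their elements prime to $n$ gives
$\mu\gg VQ/n^{1+\epsilon}$. By orthogonality, the Cauchy--Schwarz inequality and \eqref{eq:CS},
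\[
M\mu^2\le\sum_{y\in G_n}(\nu(y)-\mu)^2
=\frac1{\phi(n)}\sum_\xi\Big|\sum_{v\le V}\xi(v)\Big|^2\Big|\sum_{z\in J}\xi(z)\Big|^2\ll n^\epsilon VQ .
\]
Hence $M\ll n^{2+3\epsilon}/(VQ)$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:tower}
Suppose $m=2^kn$ with $k\ge2$ and $n>1$ odd. Then for every $\epsilon>0$, uniformly in $k$,
\[
0\le\frac{\phi(m)}2-r(m)\ll_\epsilon\phi_2(n)\,n^{3/2+\epsilon}.
\]
\end{theorem}

\begin{proof}
Put $N=2^{k-2}$, so that $2m=8Nn$ and $\phi(m)/2=N\phi(n)$. For a power $Q$ of $2$, let $\Gamma_Q$ be
the group of classes $x\equiv1\pmod4$ modulo $4Q$. It is cyclic of order $Q$, generated by $5$. So
$\FF[\Gamma_Q]=\FF[T]/(T^Q)$, with $1+T$ corresponding to $5$.

For $a\in G_{2m}$ the number
\[
\frac{\zeta_{2m}^a-\zeta_{2m}^{-a}}{\zeta_{2m}-\zeta_{2m}^{-1}}
=\zeta_m^{(1-a)/2}\,\frac{1-\zeta_m^a}{1-\zeta_m}
\]
is a circular unit. Its sign at the place given by $b\in G_{2m}$ is $s(ab/2m)+s(b/2m)$. So $r(m)+1$ is
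at least the rank of the matrix $(s(ab/2m))_{a,b\in G_{2m}}$. Up to the order of rows and columns,
this matrix contains the matrix of multiplication by
\[
\Theta=\sum_{x\in\Gamma_{2N},\ y\in G_n}s\Big(\frac x{8N}+\frac yn\Big)\,(x,y)
\]
on $\FF[\Gamma_{2N}\times G_n]$.

In a composition series of $\FF[G_n]$ each $\chi\in\widehat H_n$ occurs $\phi_2(n)$ times. Such a
series puts $\Theta$ in block triangular form, so the rank of $\Theta$ is at least the sum of the
ranks of the diagonal blocks. The block belonging to $\chi$ is multiplication by
$\sum_xg_\chi(x/4N)\,x$ on $\FF[\Gamma_{2N}]$, where
\[
g_\chi(z)=\sum_{y\in G_n}\chi(y)\Big\lfloor z+\frac{2y}n\Big\rfloor\ \in\FF .
\]
Since $\chi(-y)=\chi(y)$ we have $\sum_y\chi(y)=0$ in $\FF$, so $g_\chi$ has period $1$. After
repeated rows and columns are deleted, the block is multiplication by
$\Theta_\chi=\sum_{x\in\Gamma_N}g_\chi(x/4N)\,x$ on $\FF[\Gamma_N]$. Its rank is $N-t_\chi$, where
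$t_\chi$ is the largest $t\le N$ such that $T^t$ divides $\Theta_\chi$. Thus
\begin{equation}\label{eq:tower}
r(m)+1\ \ge\ \frac{\phi(m)}2-\phi_2(n)\sum_\chi t_\chi .
\end{equation}

Suppose $Q\le t_\chi$ is a power of $2$, and put $R=N/Q$. The image of $\Theta_\chi$ in
$\FF[\Gamma_Q]$ is zero. By Hermite's identity
$\sum_{i=0}^{R-1}\lfloor z+i/R\rfloor=\lfloor Rz\rfloor$, the coefficient of $x$ in this image is
\[
\sum_{i=0}^{R-1}g_\chi\Big(\frac x{4N}+\frac iR\Big)
=\sum_{y\in G_n}\chi(y)\Big\lfloor\frac x{4Q}+\frac{2Ry}n\Big\rfloor
=\chi(R)^{-1}g_\chi\Big(\frac x{4Q}\Big).
\]
So $g_\chi(x/4Q)=0$ for all $x\equiv1\pmod4$. The step function $g_\chi$ is right continuous and jumps
by $\chi(-2)^{-1}\chi(w)$ at each point $w/n$, $w\in\ZZ$. Subtracting its values at $x/4Q$ and
$(x+4)/4Q$ therefore shows that $\chi\in\cE_Q$.

Finally, $t_\chi$ is at most the sum of the powers $Q=1,2,4,\dots$ that do not exceed it. By Lemma
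\ref{lem:intervals},
\[
\sum_\chi t_\chi\le\sum_{Q<n}Q\,|\cE_Q|\ll n^{3/2+\epsilon}\log n .
\]
Inserting this in \eqref{eq:tower} proves the theorem.
\end{proof}

\begin{corollary}\label{cor:tower}
Suppose $m=2^kn$ as in Theorem \ref{thm:tower}, with $2^k\ge m^{1/3+\epsilon}$ and
$\phi_2(n)\le m^\epsilon$. Then
\[
r(m)=\big(1+O_\epsilon(m^{-\epsilon/3})\big)\,\frac{\phi(m)}2 .
\]
\end{corollary}

\begin{proof}
Here $n\le m^{2/3-\epsilon}$, so $\phi_2(n)n^{3/2}\le m^{1-\epsilon/2}$, while $\phi(m)=m^{1-o(1)}$.
\end{proof}

By the proof of Lemma \ref{lem:typical}, almost all odd $n$ satisfy $\phi_2(n)\le n^\epsilon$. For
these $n$ the second hypothesis of the corollary is automatic.

\section{Large Unit Signature Rank Deficiencies}

Following \cite{DDK}, the {\it deficiency} $\delta(F)$ of a totally real field $F$ is its degree minus
the signature rank of its full unit group. Edgar, Mollin and Peterson \cite[Theorem 2.1]{EMP} showed
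that $\delta(F)\le\delta(L)$ whenever $F\subset L$ are totally real. The deficiency of
$\QQ(\zeta_m)^+$ was shown to be unbounded conditionally in \cite[Theorem 3]{DDK}, and unconditionally
by Dummit and Kisilevsky \cite{DK}. In fact it can come within a logarithm of the degree. The proof
uses Hilbert reciprocity, as does the usual proof of the theorem of Armitage and Fr\"ohlich \cite{AF}.

\begin{theorem}\label{thm:deficiency}
Suppose $m=4(2^j+1)$ with $j\ge1$ odd. Then
\[
\frac{\phi(m)}2-r(m)\ \ge\ \delta(\QQ(\zeta_m)^+)\ \ge\ \frac{\phi(m)}{8\log_2m}.
\]
\end{theorem}

\begin{proof}
Only the second inequality needs proof. Let $n=2^j+1$. The subgroup of $G_n$ generated by $2$
contains $-1$ and has order at most $2j$. Its fixed field $F\subset\QQ(\zeta_n)$ is therefore totally
real of degree $g\ge\phi(n)/(2j)$, and $2$ splits completely in $F$. Since $12$ divides $m$, the field
$L=F(\sqrt3)$ lies in $\QQ(\zeta_m)^+$. It is quadratic over $F$ because $2$ ramifies in it.

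Let $u$ be the norm to $F$ of a unit of $L$. At each prime of $F$ above $2$, $u$ is a unit of the form
$x^2-3y^2$ with $x,y\in\ZZ_2$, so $u\equiv1\pmod4$. For two such norms $u$ and $u'$, the Hilbert symbol
$(u,u')$ is thus trivial at the primes above $2$. It is trivial at the other finite primes because $u$
and $u'$ are units. By the product formula, $u$ and $u'$ are both negative at an even number of real
places.

The signatures of these norms therefore form a self-orthogonal subspace of $\FF_2^g$, which has
dimension at most $g/2$. On signatures the norm is a linear map $\FF_2^{2g}\to\FF_2^g$ with kernel of
dimension $g$. So the units of $L$ have signature rank at most $3g/2$, and
\[
\delta(\QQ(\zeta_m)^+)\ge\delta(L)\ge\frac g2\ge\frac{\phi(n)}{4j}=\frac{\phi(m)}{8j}.
\]
Since $j<\log_2m$, this proves the theorem.
\end{proof}

\begin{remark}
Theorem \ref{thm:deficiency} shows that the power saving in Corollary \ref{cor:tower} cannot extend to
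all $m$. It is consistent with $r(m)\sim\phi(m)/2$, which we leave open. Prime conductors are the
hardest case for our methods. Theorem \ref{thm:main} then adds nothing to Remark \ref{rem:baseline},
and Theorem \ref{thm:grh} says nothing about a prime for which $\ell(p)$ is small.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AF}
Armitage, J.V.~and Fr\"ohlich, A.: {\it Classnumbers and unit signatures}, Mathematika, {\bf 14} (1967), 94--98.

\bibitem{BS}
Burungale, A.~and Sun, H.-S.: {\it Quantitative non-vanishing of Dirichlet $L$-values modulo $p$},
Math.~Ann., {\bf 378} (2020), 317--358.

\bibitem{CS}
Cochrane, T.~and Shi, S.: {\it The congruence $x_1x_2\equiv x_3x_4\pmod m$ and mean values of character
sums}, J.~Number Theory, {\bf 130} (2010), 767--785.

\bibitem{Da}
Davis, D.L.: {\it On the distribution of the signs of the conjugates of the cyclotomic units in the
maximal real subfield of the $q$th cyclotomic field, $q$ a prime}, Ph.D.~thesis, California Institute of
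Technology, 1969.

\bibitem{DDK}
Dummit, D.S., Dummit, E.P.~and Kisilevsky, H.: {\it Signature ranks of units in cyclotomic extensions of
abelian number fields}, Pacific J.~Math., {\bf 298} (2019), no.~2; arXiv:1809.02185. Theorem numbers refer
to the arXiv version.

\bibitem{DK}
Dummit, D.S.~and Kisilevsky, H.: {\it Unit signatures in real biquadratic and multiquadratic number
fields}, arXiv:1904.04411.

\bibitem{EMP}
Edgar, H., Mollin, R.~and Peterson, B.: {\it Class groups, totally positive units, and squares},
Proc.~Amer.~Math.~Soc., {\bf 98} (1986), 33--37.

\bibitem{FB}
{\it Fair balancing of numbers under the doubling rule}, preprint, arXiv:2612.34504.

\bibitem{FW}
Ferrero, B.~and Washington, L.: {\it The Iwasawa invariant $\mu_p$ vanishes for abelian number fields},
Ann.~of Math., {\bf 109} (1979), 377--395.

\bibitem{GK}
Garaev, M.Z.~and Karatsuba, A.A.: {\it The representation of residue classes by products of small
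integers}, Proc.~Edinburgh Math.~Soc., {\bf 50} (2007), 363--375.

\bibitem{KP}
Kurlberg, P.~and Pomerance, C.: {\it On the periods of the linear congruential and power generators},
Acta Arith., {\bf 119} (2005), 149--169; arXiv:math/0405120.

\bibitem{MP}
Martin, G.~and Pomerance, C.: {\it The iterated Carmichael $\lambda$-function and the number of cycles of
the power generator}, Acta Arith., {\bf 118} (2005), 305--335; arXiv:math/0406335.

\bibitem{O}
OpenAI: {\it The Poisson--Dirichlet law for prime predecessors}, preprint, September 2026,
github.com/openai/math.

\bibitem{W}
Washington, L.: {\it The non-$p$-part of the class number in a cyclotomic $\ZZ_p$-extension},
Invent.~Math., {\bf 49} (1978), 87--97.

\end{thebibliography}
\end{document}
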